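\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\paragraph}[1]{\vspace{.35cm}\noindent\textbf{#1} }

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Super-High-Probability Hash Table Without Fusion Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How unlikely can it be for a hash-table operation to take more than constant time? For $n$ keys and values of $\Theta(\log n)$ bits, Kuszmaul (FOCS 2022) achieved failure probability $1/n^{n^{1-\epsilon}}$ in linear space, for any constant $\epsilon>0$. His proof rests on the dynamic fusion node of P\v{a}tra\c{s}cu and Thorup and on McDiarmid's inequality.

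We give an elementary proof that needs neither. The data structure is a radix trie with an ordinary perfect hash table at each node, together with a buffer for recent updates. The analysis is one Chernoff bound for independent variables. The proof is self-contained, and the hash table uses $o(n)$ random bits over its entire lifetime.
\end{abstract}

\section{Introduction}

A \defn{dictionary} maintains at most $n$ keys, each with a value, under insertions, deletions, and queries. In this paper, keys, values, and machine words have $\Theta(\log n)$ bits, and a dictionary must fit in $O(n)$ words. A randomized dictionary, or \defn{hash table}, must always answer correctly. Its \defn{failure probability} is the probability that a given operation exceeds a fixed constant time bound.

We now know that the failure probability cannot be zero \cite{YZ26,HKKL26}. It can, however, be extremely small. The main theorem of Kuszmaul \cite[Theorem 2]{Kus22} achieves $O(1/n^{n^{1-\epsilon}})$ for every constant $\epsilon>0$. Our purpose is to give a simpler proof of that theorem.

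\paragraph{Past work on small failure probabilities.}
Dietzfelbinger and Meyer auf der Heide \cite{DM90} obtained failure probability $1/\poly(n)$. Later constructions did much better by assuming access to fully random hash functions \cite{GHMT12,Iceberg}.

Kuszmaul's proof, the only one we know of that reaches $1/n^{n^{1-\epsilon}}$ without this assumption, runs as follows. It randomly rotates the node arrays of a radix trie, overlays them in one array of bins, and sends the overflow from full bins to a second trie. Each bin must handle $\polylog n$ items deterministically in constant time. This calls for the dynamic fusion node \cite{PT14}, a word-parallel data structure that takes a paper of its own to construct. The overflows of different bins are dependent, and their total is controlled with McDiarmid's inequality \cite{McD89}.

\paragraph{This paper: making batches fast instead of operations.}
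We allow individual updates to be slow, and hide the delay. The argument has three steps, with $B$ a small power of $n$.
\begin{enumerate}
\item Take a trie of fanout $B$, and store the children of each node in a perfect hash table. Queries always take constant time, and updates take constant expected time.
\item A node can never require more than $O(B^2)$ work, however unlucky it is. So a Chernoff bound shows that a batch of $n/B$ updates takes $O(n/B)$ time, except with probability $\exp(-n/\poly(B))$.
\item A batch of $n/B$ updates fits in an \emph{uncompressed} trie of linear size. It can wait there while it is processed in the background.
\end{enumerate}
Since no particular update has to finish quickly, we have no use for fusion nodes. Since nodes do not share bins, the time for a batch is simply a sum of independent terms. We prove everything that we use, including the perfect hashing and the Chernoff bound.

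The resulting \defn{buffered trie} (Theorem~\ref{thm:main}) has all the guarantees of Kuszmaul's theorem. It uses linear space, initializes in constant time, supports arbitrarily long operation sequences without resampling its random bits, and has failure probability $O(1/n^{n^{1-\epsilon}})$. It uses $o(n)$ random bits, within the $O(n)$ budget stated in \cite{Kus22}. That paper also gives a black-box transformation that makes a dictionary succinct, and a hash table using $\tilde O(\log n)$ random bits. These are separate results, which we neither use nor reprove.

\paragraph{Where the ideas come from.}
Two ideas are taken from \cite{Kus22}: attaching randomness to the nodes of a trie of small polynomial fanout, and using an uncompressed trie as a side structure (see also \cite{Iceberg}). Our node tables are a variant of two-level perfect hashing \cite{FKS84,DKM94}, resized at random times as in \cite{HHMPR05}. Building a real-time dictionary from many small dynamic perfect hash tables goes back to \cite{DM90}. There the keys are split among the tables by a hash function, which can itself fail, whereas a trie splits them deterministically. Queueing pending insertions was used for cuckoo hashing in \cite{KM07,ANS09}, and \cite{ANS09} analyzes the queue in batches of $\log n$ insertions. Sharing truly random tables among small subproblems appears in \cite{DMPP06,DR09}. Our contribution is the observation that these standard parts suffice for the theorem.

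\paragraph{Outline.}
Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:hashed} carries out the first two steps, and Section~\ref{sec:buffered} carries out the third.

\section{Preliminaries and Conventions}\label{sec:prelim}

We work on a word RAM that can draw a random word in constant time. As in \cite{Kus22}, the operation sequence is fixed independently of the random bits. Write $[k]=\{0,\ldots,k-1\}$. Fix a constant $0<\epsilon\le 1$, assume without loss of generality that $n$ is a sufficiently large power of two, and set
\[
b=\lfloor (\epsilon/6)\log_2 n\rfloor,\qquad B=2^b,\qquad L=n/B.
\]
We view each key as a string of $d=O(1)$ \defn{characters} from $[B]$.

\paragraph{Two standard simplifications.}
First, an array can be initialized or cleared in constant time \cite[Exercise 2.12]{AHU74}. Keep a stack of the positions written so far, and store with each position its index in the stack. A position counts as empty unless the stack confirms it, so emptying the stack clears the array.

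Second, it suffices to build a \defn{short-lived dictionary}. This supports at most $2n$ \defn{writes} $(x,y)$, which it records in a \defn{log}, and any number of \defn{reads}. A read of $x$ returns the value last written to $x$, or reports that $x$ was never written.

The reduction is global rebuilding \cite{Ove83}. Treat a deletion as a write of a special value $\bot$. Divide time into phases of $n$ operations, and start an empty instance in each phase. Updates go to the new instance. Queries read the new instance and, if the key was never written there, the previous one. Each operation also examines the next two keys in the previous instance's log. It copies such a key, with its last value, if that value is not $\bot$ and the key has not yet been written in the new instance. By the end of the phase, the new instance represents the whole dictionary, and the old one's memory can be reused. Each instance receives at most $n$ updates and $n$ copies. Since reads are always correct, these writes do not depend on the random bits. Each operation makes $O(1)$ calls to two instances, and all instances may use the same random bits.

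\paragraph{A Chernoff bound.}
If $X$ is a sum of independent random variables $X_s$ with $0\le X_s\le M$, and $\E[X]\le\mu$, then
\begin{equation}\label{eq:chernoff}
\Pr[X\ge 3\mu]\le e^{-\mu/M}.
\end{equation}
Indeed, $e^z\le 1+2z$ for $0\le z\le 1$, so $\E[e^{X/M}]\le\prod_s(1+2\E[X_s]/M)\le e^{2\mu/M}$, and Markov's inequality gives \eqref{eq:chernoff}.

\section{A Warmup Data Structure: The Hashed Trie}\label{sec:hashed}

In this section we build a short-lived dictionary in which every read is fast, and every large batch of writes is almost certain to be fast.

\paragraph{The plain trie.}
A radix trie has a node for each prefix of each key written so far, with the values at the leaves. A read follows the $d$ characters of its key down from the root. A write does the same, adding any missing children on the way. In a \defn{plain trie}, each internal node is an array of $B$ child pointers. Operations take constant time, and $k$ writes use $O(kB)$ space.

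The \defn{hashed trie} replaces each array with a small hash table of \defn{entries} (character, child pointer). The table only needs to look up a character and to add an entry for a new character. It receives at most $B$ additions in its lifetime.

\paragraph{Implementing a node.}
A node gets its randomness from a \defn{seed}, which consists of the following independent, uniformly random objects:
\begin{itemize}
\item a function $g:[B]\to[B]$;
\item functions $h_i:[B]\to[2^i]$ for $0\le i<b$;
\item integers $\tau_j$ with $2^j\le\tau_j<2^{j+1}$, for $1\le j\le b$.
\end{itemize}
The functions are stored as explicit tables, so a seed occupies $O(Bb)$ words. We also define $h_b$ to be the identity on $[B]$.

The node has an array of $t$ \defn{buckets}, where initially $t=1$. The entry for character $c$ belongs to bucket $g(c)\bmod t$, and each bucket keeps a list of its entries. To \defn{build} a bucket, try $i=0,1,2,\ldots$ in turn: allocate an array of length $2^i$, and place the entry for each character $c$ in position $h_i(c)$, giving up at the first collision. Attempt $i$ takes $O(2^i)$ time, and attempt $b$ cannot fail. The bucket keeps the first successful array and its index $i$. A lookup therefore inspects one position of one bucket, and always takes constant time.

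On the $k$-th addition, if $k=\tau_j$ for some $j$, we set $t=2^j$, redistribute all $k<2t$ entries, and build all $t$ buckets. Otherwise we rebuild only the bucket of the new entry.

Define the \defn{cost} of an addition to be the sum of $2^i$ over all the attempts that it makes. Every build costs at least $1$, so the running time of an addition is at most a constant times its cost.

\begin{lemma}\label{lem:node}
Fix a sequence of additions to a node.
\begin{enumerate}
\item[(a)] For every seed, the total cost of the sequence is at most $6B^2$.
\item[(b)] For a random seed, each addition has expected cost $O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There are at most $B+\sum_{j\le b}2^j\le 3B$ builds, and each costs at most $\sum_{i\le b}2^i\le 2B$.

(b) First consider building a bucket with a fixed set of $\ell$ entries. The attempts with $2^i<2\ell^2$ cost at most $4\ell^2$ in total. Each later attempt fails independently with probability at most $\binom{\ell}{2}/2^i\le 1/4$, while the cost only doubles from one attempt to the next. So the expected cost, over the $h_i$'s, is $O(1+\ell^2)$.

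Now consider the $k$-th addition, where $2^j\le k<2^{j+1}$, and condition on $\tau_1,\ldots,\tau_b$. This fixes the number of builds, and it fixes $t\ge 2^{j-1}>k/4$. For any bucket being built, each of the $k-1$ older entries lies in it independently with probability $1/t$. Its size $\ell$ is thus at most one plus a binomial variable of mean less than $4$. Hence $\E[\ell^2]=O(1)$, and each build has expected cost $O(1)$.

Finally, the addition performs $2^j$ builds if $k=\tau_j$, which has probability $2^{-j}$, and one build otherwise. (For $k=1$ it always performs one.) The expected number of builds is at most $2$.
\end{proof}

\paragraph{Assigning seeds to nodes.}
Number the internal nodes $0,1,2,\ldots$ in order of creation. There are at most $2dn$ of them. We use independent seeds $\sigma_0,\sigma_1,\ldots$, and give node $v$ the seed $\sigma_{\lfloor v/B^2\rfloor}$. The $O(n/B^2)$ seeds occupy $O(nb/B)$ words, which is $O(n^{1-\epsilon/6}\log^2 n)$ bits.

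Each word of a seed is drawn the first time that it is accessed, and is then kept forever. This takes constant time per access, needs no preprocessing, and gives the same distribution as drawing all the seeds in advance. We count such an access as a single step.

\paragraph{Analyzing a batch of writes.}
Each seed now affects only $\poly(B)$ work, which is all that we need for concentration.

\begin{proposition}\label{prop:batch}
There is a constant $C$ with the following property. Fix a sequence of at most $2n$ writes to a hashed trie, and a batch of $L$ consecutive writes in it. With probability at least $1-\exp(-n/(6B^5))$, the batch takes at most $CL$ steps.
\end{proposition}

\begin{proof}
The shape of the trie, the numbering of its nodes, and the order in which each node receives its characters are all determined by the writes. The batch therefore performs a fixed set of at most $dL$ additions. If $X$ is their total cost, then the batch takes $O(L+X)$ steps.

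Let $X_s$ be the part of $X$ incurred at nodes with seed $\sigma_s$. It is a function of $\sigma_s$ alone, so the $X_s$'s are independent. By Lemma~\ref{lem:node}(a), $X_s\le B^2\cdot 6B^2=6B^4$. By Lemma~\ref{lem:node}(b), $\E[X]\le\alpha L$ for some constant $\alpha\ge 1$. Thus \eqref{eq:chernoff} gives
\[
\Pr[X\ge 3\alpha L]\le\exp\left(-\frac{L}{6B^4}\right)=\exp\left(-\frac{n}{6B^5}\right).\qedhere
\]
\end{proof}

\paragraph{Pausing a write.}
Two conventions let us run writes in the background. First, each new node, rebuilt bucket, or new array of buckets (together with its $t$) is prepared in fresh memory and then attached by changing one pointer. So a write to key $x$ can be paused after any step, and reads of keys other than $x$ remain correct and take constant time. Second, fresh memory is taken consecutively from a single region, and is initialized one word at a time as it is taken. Nothing is freed. So after $T$ steps of writing, the hashed trie occupies $O(1+T)$ words, not counting the seeds.

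\section{The Buffered Trie}\label{sec:buffered}

We now turn the guarantee for batches into a guarantee for each operation. The \defn{buffered trie} consists of the log, a hashed trie, and two plain tries called \defn{buffers}. Each buffer has room for $L$ writes, and lives in one array so that it can be cleared in constant time.

\paragraph{Writes.}
Divide the writes into batches $1,2,\ldots$ of $L$ writes each. At the start of batch $r$, clear buffer $r\bmod 2$. For each write in batch $r$:
\begin{enumerate}
\item append it to the log, and apply it to buffer $r\bmod 2$;
\item if $r>1$, spend up to $C$ steps on applying batch $r-1$, in order, from the log to the hashed trie.
\end{enumerate}
If batch $r-1$ has not been fully applied by the end of batch $r$, then the instance \defn{fails}. From then on it abandons the tries: writes only append to the log, and reads scan the log. A failed instance is slow but still correct.

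\paragraph{Reads.}
Suppose that the instance has not failed and that the most recent write belongs to batch $r$. To read $x$, search the buffer holding batch $r$, then the buffer holding batch $r-1$, then the hashed trie, and return the first value found.

If $x$ was written in batch $r$ or $r-1$, then the buffers supply its latest value. Otherwise, every write to $x$ has been fully applied to the hashed trie, and any paused write concerns a different key. So the answer is correct in both cases. Until the instance fails, every read and write takes constant time.

\paragraph{Bounding the space.}
The log uses $O(n)$ words, the buffers use $O(LB)=O(n)$ words, and the seeds use $o(n)$ words. The hashed trie receives at most $2Cn$ steps of writing, so it too uses $O(n)$ words. These bounds hold for every outcome of the random bits. Initialization only clears a constant number of arrays and creates empty roots, so it takes constant time.

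\paragraph{Bounding the failure probability.}
Each batch is allotted $CL$ steps during the following batch. An instance can therefore fail only if, when its writes are applied in order to a hashed trie, some batch takes more than $CL$ steps. There are at most $2n/L=2B$ batches, and $B\le n^{\epsilon/6}$. By Proposition~\ref{prop:batch}, the probability that the instance ever fails is at most
\[
2B\exp\left(-\frac{n}{6B^5}\right)\le 2n\exp\left(-\frac{n^{\epsilon/6}}{6}\cdot n^{1-\epsilon}\right)\le \frac{1}{n^{n^{1-\epsilon}}},
\]
where the last inequality holds for large $n$ because $n^{\epsilon/6}=\omega(\log n)$.

Finally, apply the reduction of Section~\ref{sec:prelim}, using the same seeds in every instance. An operation takes constant time unless one of the two instances that it touches has failed. A union bound over these two instances completes the proof of the theorem.

\begin{theorem}\label{thm:main}
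For every constant $0<\epsilon\le 1$, the buffered trie yields a dictionary for up to $n$ keys and values of $\Theta(\log n)$ bits with the following guarantees. It initializes in constant time, always answers correctly, always uses $O(n)$ words, and draws $O(n^{1-\epsilon/6}\log^2 n)=o(n)$ random bits in total. In any fixed sequence of insertions, deletions, and queries, each operation takes constant time with probability $1-O\bigl(1/n^{n^{1-\epsilon}}\bigr)$.
\end{theorem}

\end{document}
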